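\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\PP{\mathbb{P}}
\def\EE{\mathbb{E}}
\def\kk{\mathbf{k}}
\def\ep{\epsilon}
\def\ka{\kappa}
\def\la{\lambda}
\def\de{\delta}

\begin{document}

\title[Critical fronts in nonlocal Fisher-KPP]{Critical transition fronts and uniqueness for nonlocal Fisher-KPP equations in time heterogeneous media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the nonlocal Fisher-KPP equation $u_t=J\ast u-u+f(t,u)$ with general time dependence. We first find the optimal range of decay rates in the existence theorem of W.~Shen and Z.~Shen. Under the same hypotheses, we then construct a transition front at the critical speed $c_*$, so that the least mean speeds of transition fronts fill exactly the interval $[c_*,\infty)$. Finally, when $f(t,u)/u$ is uniformly decreasing in $u$, we prove that the critical and the supercritical fronts are unique. In particular, if $f_u(t,0)$ has a uniform mean, then for every $c\geq c_*$ there is exactly one continuous transition front with mean speed $c$, up to translation.
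\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the existence and uniqueness of transition fronts of
\begin{equation}\label{main}
u_t=J\ast u-u+f(t,u),\quad (t,x)\in\R\times\R,
\end{equation}
under the following hypotheses.
\begin{itemize}
\item[\bf(H1)] {\it $J\in C^1(\R)$ is even and nonnegative, $\int_\R J=1$, and $\int_\R(J+|J'|)e^{\la x}dx<\infty$ for every $\la\in\R$.}
\item[\bf(H2)] {\it $f:\R\times[0,1]\to\R$ is continuous and $C^2$ in $u$, with $f_u$ and $f_{uu}$ bounded. Moreover $f(t,0)=f(t,1)=0$, $\inf_tf(t,u)>0$ for $u\in(0,1)$, and $f(t,u)\leq a(t)u$, where $a(t):=f_u(t,0)$ satisfies $\inf_ta(t)>0$.}
\end{itemize}
They are implied by the hypotheses with the same names in \cite{SS}. By a solution we mean a measurable function with values in $[0,1]$ that satisfies \eqref{main} for each $x$.

Following \cite{BH}, a global-in-time solution with values in $(0,1)$ is a \emph{transition front} if, for some \emph{interface location function} $X:\R\to\R$,
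\[
\lim_{x\to-\infty}u(t,x+X(t))=1\quad\text{and}\quad\lim_{x\to\infty}u(t,x+X(t))=0\quad\text{uniformly in }t\in\R.
\]
Its \emph{least mean speed} is $\liminf_{t-s\to\infty}\frac{X(t)-X(s)}{t-s}$. When this is a limit, it is called the \emph{mean speed}. Set
\[
H(\ka)=\int_\R J(y)e^{\ka y}dy-1,\quad q(\ka)=\ka H'(\ka)-H(\ka),\quad c^\ka(t)=\frac1\ka\int_0^t\big(H(\ka)+a(s)\big)ds.
\]
The function $q$ increases from $0$ to $\infty$ on $[0,\infty)$. Define $0<\ka_*\leq\ka_-$ by
\[
q(\ka_*)=\underline a:=\liminf_{t-s\to\infty}\frac1{t-s}\int_s^ta,\qquad q(\ka_-)=a_-:=\liminf_{T\to\infty}\frac1T\int_{-T}^0a.
\]
The least mean speed of $c^\ka$ is $(H(\ka)+\underline a)/\ka$. On $(0,\ka_*]$ it decreases from $\infty$ to
\[
c_*:=\min_{\ka>0}\frac{H(\ka)+\underline a}{\ka}=H'(\ka_*).
\]

Shen and Shen \cite{SS} constructed transition fronts with interface location function $c^\ka$ and
\begin{equation}\label{exact}
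\lim_{x\to\infty}e^{\ka x}u(t,x+c^\ka(t))=1\quad\text{uniformly in }t\in\R
\end{equation}
for $\ka\leq\ka_0$, where $q(\ka_0)<\inf a$, and they asked for the optimal range of $\ka$. Ducrot and Jin \cite{DJ}, who assume that $f/u$ is monotone in $u$ but allow $J$ to depend on time, obtained fronts for all $\ka<\ka_*$, as well as nonexistence at subcritical speeds. Zhao and Yuan \cite{ZY} proved existence and stability in the same range for the random logistic equation. All these fronts are strictly faster than $c_*$.

For the equation $u_t=u_{xx}+f(t,u)$, supercritical fronts were constructed in \cite{NR} and critical ones in \cite{Na,SaS}; see also \cite{CS} for the nearest neighbor lattice. The theory of critical fronts there rests on the zero number principle, which is not available for \eqref{main}. To our knowledge, neither the existence of a front with least mean speed $c_*$ nor the uniqueness of fronts with a given speed was known for \eqref{main} with general time dependence.

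Our first result settles the range of $\ka$ in \cite[Theorem 1.1]{SS}.

\begin{thm}\label{thm1}
Assume (H1) and (H2), and let $\ka>0$. Equation \eqref{main} has a transition front satisfying \eqref{exact} if and only if $\ka<\ka_*$. In that case there is such a front $u^\ka$, with interface location function $c^\ka$, for which
\begin{itemize}
\item[\rm(i)] $u^\ka$ is $C^1$ in $x$, $u^\ka_x<0$, and $u^\ka_x/u^\ka$ is bounded;
\item[\rm(ii)] uniformly in $t$, $(u^\ka_x/u^\ka)(t,x+c^\ka(t))$ tends to $0$ as $x\to-\infty$ and to $-\ka$ as $x\to\infty$.
\end{itemize}
\end{thm}

The existence part is obtained by the method of \cite{NR,DJ,ZY}; the main new point is the failure for all $\ka\geq\ka_*$. The next theorem shows that the speed $c_*$ is nevertheless attained.

\begin{thm}\label{thm2}
Assume (H1) and (H2), and let $c\in\R$. Equation \eqref{main} has a transition front with least mean speed $c$ if and only if $c\geq c_*$. Moreover, there is a front $u^*$ with least mean speed $c_*$ and interface location function $X^*$ such that
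\begin{itemize}
\item[\rm(i)] $u^*$ is $C^1$ in $x$, $u^*_x<0$, and $u^*_x/u^*$ is bounded;
\item[\rm(ii)] for each $\ka\in(0,\ka_*)$ there is $C_\ka$ such that, for all $x$ and all $s\leq t$,
\[
u^*(t,x+X^*(t))\leq C_\ka e^{-\ka x},\qquad X^*(t)-X^*(s)\leq c^\ka(t)-c^\ka(s)+C_\ka;
\]
\item[\rm(iii)] $\limsup_{x\to\infty}\frac1x\ln u^*(t,x)\leq-\ka_-$ for every $t$.
\end{itemize}
\end{thm}

For uniqueness we add a hypothesis, which holds for instance when $f=a(t)u(1-u)$.
\begin{itemize}
\item[\bf(H3)] {\it There is $\beta>0$ such that $\partial_u(f(t,u)/u)\leq-\beta$ on $\R\times(0,1)$.}
\end{itemize}

\begin{thm}\label{thm3}
Assume (H1)-(H3). Let $u$ be a transition front of \eqref{main} that is continuous in $x$, with interface location function $X$.
\begin{itemize}
\item[\rm(i)] The front $u$ is $C^1$ in $x$, and $-\ka_-u\leq u_x<0$.
\item[\rm(ii)] If $X-c^\ka$ has mean speed $0$ for some $\ka\in(0,\ka_*)$, then $u$ is a space translate of $u^\ka$.
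\item[\rm(iii)] If $\limsup_{x\to\infty}\frac1x\ln u(0,x)\leq-\ka_-$, then $u$ is a space translate of $u^*$.
\end{itemize}
\end{thm}

Thus $\ka_-$ is the largest possible decay rate of a front, and only $u^*$ attains it. We say that $a$ has a \emph{uniform mean} if $\frac1{t-s}\int_s^ta$ converges as $t-s\to\infty$. This covers periodic, almost periodic and uniquely ergodic media.

\begin{cor}\label{cor}
Assume (H1)-(H3), and suppose that $a$ has a uniform mean. For every $c\geq c_*$, equation \eqref{main} has exactly one continuous transition front with mean speed $c$, up to space translation. There is none for $c<c_*$.
\end{cor}

The least mean speed alone does not determine a front, even when $a$ is constant: the superposition of $u^*$ and $u^\ka$ (see Subsection \ref{ss-proof3}) also has least mean speed $c_*$. For the homogeneous equation with local diffusion, such superpositions and the question of uniqueness are studied in \cite{HN,HR}, and all entire solutions were recently described in \cite{GWZ}. We do not classify all transition fronts of \eqref{main}, and we do not know whether (H3) can be removed from Theorem \ref{thm3}.

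In place of the zero number principle, we attach to each solution a jump process running backward in time, namely the Doob transform of its Feynman-Kac representation. Two such processes cannot exchange their order without a definite chance of coming close. This gives a uniform bound on the interface width and, later, a zero-one law from which uniqueness follows. The use of the Feynman-Kac formula for KPP equations is classical \cite{Br}, and the crossing argument is in the spirit of \cite{KM}. Bounds on the width for discrete-time recursions arising from branching random walks were proved by a different method in \cite{BZ,Fa}.

Section \ref{sec2} contains the sub- and super-solutions and their first consequences. Theorems \ref{thm1} and \ref{thm2} are proved in Section \ref{sec3}, and Theorem \ref{thm3} and Corollary \ref{cor} in Section \ref{sec4}.

\section{Sub- and super-solutions}\label{sec2}

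From now on (H1) and (H2) are in force. Write $Lu=J\ast u-u$ and $r(t,u)=f(t,u)/u$, and fix a bound $B\geq1$ for $|f_u|$ and $|f_{uu}|$. Then
\[
\max\{0,a-Bu\}\leq r\leq a\leq B,\qquad |r_u|\leq B.
\]
We use the comparison principle freely; it follows from Gronwall's inequality applied to the supremum of the positive part of a difference.

Let $Y$ be the compound Poisson process with generator $L$ and $Y_0=0$. If $v$ and $\varrho$ are bounded and $v_t=Lv+\varrho v$, then
\begin{equation}\label{FK}
v(t,x)=\EE\Big[v(s,x-Y_{t-s})\exp\int_s^t\varrho(\tau,x-Y_{t-\tau})d\tau\Big],
\end{equation}
and the corresponding inequalities hold for sub- and super-solutions. The law of $Y_t$ is $e^{-t}\de_0+p_t(y)dy$, where $p_t=e^{-t}\sum_{n\geq1}t^nJ^{\ast n}/n!$ is bounded, continuous and everywhere positive. In particular, two ordered continuous global solutions that agree at one point coincide.

\subsection{Exponential barriers}

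The function $\phi^\ka(t,x)=e^{-\ka(x-c^\ka(t))}$ solves $\phi_t=L\phi+a\phi$. Hence $\min\{1,C\phi^\ka\}$ is a super-solution of \eqref{main} for every $C>0$. The following sub-solution is adapted from \cite{NR,DJ,ZY}.

\begin{lem}\label{lem-sub}
For $\ka\in(0,\ka_-)$ there are positive functions $m_\ka(t)$ and $\psi=\psi^\ka(t,x)$ such that $\psi$ is nonincreasing in $x$, $\ln\psi$ is Lipschitz continuous, and
\[
\psi_t\leq L\psi+(a-B\psi)\psi,\qquad m_\ka(t)\min\{1,\phi^\ka\}\leq\psi\leq\min\{1,\phi^\ka\}.
\]
If $\ka<\ka_*$, then $m_\ka$ can be taken constant, and $\psi/\phi^\ka\to1$ uniformly as $x-c^\ka(t)\to\infty$.
\end{lem}

\begin{proof}
Choose $a_1\in(q(\ka),a_-)$, with $a_1<\underline a$ if $\ka<\ka_*$. For $\de\in(0,1)$ and $b_0>0$ set
\[
b(t)=b_0+\de\sup_{\tau\leq t}\int_\tau^t(a_1-a).
\]
This function is finite and Lipschitz, $b\geq b_0$, and $b'\geq\de(a_1-a)$ a.e. It is bounded if $\ka<\ka_*$. With $\phi=\phi^\ka$ and $\psi^0=\phi-e^b\phi^{1+\de}$, we have
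\[
\psi^0_t-L\psi^0-a\psi^0=-\big[b'+\de a+(1+\de)H(\ka)-H(\ka+\de\ka)\big]e^b\phi^{1+\de}.
\]
The bracket is at least $\de(a_1-q(\ka))-O(\de^2)$, which is positive for small $\de$. Where $\psi^0>0$ we have $\phi<1$, so for large $b_0$ the right-hand side is at most $-B(\psi^0)^2$ there.

Let $\psi(t,x)=\sup_{y\geq x}\psi^0(t,y)$. If the supremum is attained at $\bar x$, then $\psi_t(t,x)=\psi^0_t(t,\bar x)$ and $J\ast\psi(t,x)\geq J\ast\psi^0(t,\bar x)$. This gives the differential inequality. The other assertions follow from the formula $\psi=e^{-b/\de}G(e^{b/\de}\phi)$, where $G(z)=\max_{0\leq z'\leq z}(z'-z'^{1+\de})$ is concave, nondecreasing and comparable to $\min\{1,z\}$.
\end{proof}

\subsection{Propagation estimates}

\begin{lem}\label{lem-half}
For $\de,\theta\in(0,1)$ there are $T,l>0$ such that every solution with $u(s,\cdot)\geq\de$ on $(-\infty,z)$ satisfies $u(s+T,\cdot)\geq\theta$ on $(-\infty,z-l)$.
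\end{lem}

\begin{proof}
Let $y'=f(t,y)$ with $y(s)=\de$. By (H2), $y(s+T)\geq(1+\theta)/2$ for some $T$ independent of $s$. By comparison, $y(t)-u(t,x)\leq e^{x-z+(H(1)+B)(t-s)}$ for $t\geq s$.
\end{proof}

\begin{lem}\label{lem-block}
Let $\ka,\ep>0$. For every large $T$ there is $\de_0>0$ with the following property. If $\de\leq\de_0$ and a solution satisfies $u(s,\cdot)\geq\de$ on $(-\infty,z]$, then
\[
u(s+T,x)\geq\de\exp\int_s^{s+T}(a-q(\ka)-\ep)\quad\text{for }x\leq z+H'(\ka)T.
\]
\end{lem}

\begin{proof}
Let $\de_0=\ep e^{-BT}/(2B)$. The solution starting from $\de\mathbf 1_{(-\infty,z]}$ stays below $\ep/(2B)$ up to time $s+T$, so that $r\geq a-\ep/2$ along it. Apply \eqref{FK} together with Cram\'er's theorem, which gives $\PP(Y_T\geq H'(\ka)T)=e^{-q(\ka)T+o(T)}$.
\end{proof}

\begin{prop}\label{prop-speed}
Let $u$ be a transition front with interface location function $X$.
\begin{itemize}
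\item[\rm(i)] For each $c<c_*$ there is $C$ such that $X(t)-X(s)\geq c(t-s)-C$ for all $s\leq t$.
\item[\rm(ii)] Suppose that $u$ is nonincreasing in $x$, that $\ka\in(0,\ka_*)$, and that
\[
\limsup_{t-s\to\infty}\frac{X(t)-X(s)-c^\ka(t)+c^\ka(s)}{t-s}\leq0.
\]
Then for each $\ka'\in(0,\ka)$ there is $C$ such that $u(t,x+X(t))\leq Ce^{-\ka'x}$ on $\R^2$.
\end{itemize}
\end{prop}

\begin{proof}
Given $\ka<\ka_*$, choose $d>0$ with $q(\ka)+2d<\underline a$, and let $\ep\in(0,d)$. Take $T$ so large that Lemma \ref{lem-block} applies and
\[
I(s,t):=\int_s^t(a-q(\ka)-\ep)\geq d(t-s)\quad\text{for }t-s\geq T.
\]

(i) There is $l$ such that $u(s,\cdot)\geq\de:=\min\{\de_0,1/2\}$ on $(-\infty,X(s)-l]$ for all $s$. Iterating Lemma \ref{lem-block} as in \cite{We}, and using $u_t\geq-u$ between multiples of $T$, we get $u(t,x)\geq e^{-T}\de$ for $x\leq X(s)-l+H'(\ka)(t-s-T)$. Hence $X(t)-X(s)\geq H'(\ka)(t-s)-C$, and $H'(\ka)\to c_*$ as $\ka\to\ka_*$.

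(ii) Enlarge $T$ so that the quotient in the hypothesis is at most $\ep$ for $t-s\geq T$. Let $h=u(s,x+X(s))$. For large $x$ we have $h\leq\de_0$, uniformly in $s$. Apply Lemma \ref{lem-block} repeatedly, up to the first time $t=s+nT$ at which $he^{I(s,t)}>\de_0$. Then
\[
1\geq u\big(t,x+X(s)+H'(\ka)(t-s)\big)\geq he^{I(s,t)}>\de_0.
\]
Therefore $I(s,t)\leq\ln(1/h)$ and $x+H'(\ka)(t-s)\leq X(t)-X(s)+C$. By the hypothesis,
\[
\ka x\leq I(s,t)+(1+\ka)\ep(t-s)+C\leq\Big(1+\frac{(1+\ka)\ep}{d}\Big)\ln\frac1h+C.
\]
It remains to take $\ep$ small.
\end{proof}

\subsection{Regularity}

We shall often use the Harnack-type inequality
\begin{equation}\label{harnack}
u(t,x)\leq Ke^{\la|x-y|}u(t,y)\quad\text{for all }t,x,y.
\end{equation}
The next proposition is essentially contained in \cite{SSreg}. We give the proof because we need formula \eqref{deriv}.

\begin{prop}\label{prop-reg}
A transition front satisfying \eqref{harnack} is $C^1$ in $x$, the ratio $u_x/u$ is bounded, and
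\begin{equation}\label{deriv}
\frac{u_x}u(t,x)=\int_{-\infty}^t\exp\Big(\int_s^t\Big[f_u-r-\frac{J\ast u}u\Big](\tau,x)d\tau\Big)\frac{J'\ast u}u(s,x)ds,
\end{equation}
where $f_u$ and $r$ are evaluated along $u$. The exponential factor is at most $Ce^{-c(t-s)}$ for some $c,C>0$. If $u$ is nonincreasing in $x$, then $u_x<0$.
\end{prop}

\begin{proof}
For $0<|h|\leq1$, the bounded function $z=(u(t,x+h)-u(t,x))/(hu(t,x))$ satisfies
\[
z_t=\Big[\bar f_h-r-\frac{J\ast u}u\Big]z+\frac{(J(\cdot+h)-J)\ast u}{hu},
\]
where $\bar f_h$ is the mean of $f_u(t,\cdot)$ between $u(t,x)$ and $u(t,x+h)$. By \eqref{harnack} and (H1), the last term is bounded uniformly in $h$, and $J\ast u/u\geq2c$ for some $c>0$. Since $f_u(t,0)=r(t,0)$ and $f_u(t,1)\leq0\leq r$, there is $l$ such that $\bar f_h-r\leq c$ whenever $|x-X(t)|\geq l$. By Proposition \ref{prop-speed}(i), a fixed $x$ satisfies $|x-X(t)|<l$ only during a time interval of uniformly bounded length. So Duhamel's formula can be started at $-\infty$, and it bounds $z$ uniformly in $h$. Letting $h\to0$ gives \eqref{deriv}, and the continuity of $u_x$ follows by dominated convergence. Finally, $-u_x$ solves $v_t=Lv+f_uv$ and is not identically zero at any time. If it is nonnegative, it is positive by \eqref{FK}.
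\end{proof}

\section{Construction of transition fronts}\label{sec3}

\subsection{Proof of Theorem \ref{thm1}}

Let $\ka<\ka_*$. The solution equal to $\min\{1,\phi^\ka\}$ at time $s$ is nonincreasing in $x$, lies between $\psi^\ka$ and $\min\{1,\phi^\ka\}$, and decreases as $s\to-\infty$. Its limit $u^\ka$ is a global solution with the same bounds. By Lemma \ref{lem-sub} it satisfies \eqref{exact} and \eqref{harnack}, and by Lemma \ref{lem-half} it is a transition front with interface location function $c^\ka$. Proposition \ref{prop-reg} gives (i).

For (ii), apply dominated convergence to \eqref{deriv}, noting that $c^\ka$ is Lipschitz. As $x-c^\ka(t)\to-\infty$, we have $J'\ast u/u\to\int J'=0$. As $x-c^\ka(t)\to\infty$, \eqref{exact} gives
\[
f_u-r\to0,\qquad \frac{J\ast u}u\to1+H(\ka),\qquad \frac{J'\ast u}u\to-\ka(1+H(\ka)).
\]

Now let $\ka\geq\ka_*$, and suppose that a solution $u$ satisfies \eqref{exact}. The function $W(t,z)=e^{\ka z}u(t,z+c^\ka(t))$ is bounded, $W\leq e^{\ka z}$, and $W\to1$ uniformly as $z\to\infty$. Let $\tilde Y$ be the compound Poisson process with L\'evy density $J(y)e^{\ka y}$. From \eqref{FK} and $r\leq a$ we obtain
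\[
W(s+T,z)\leq\EE\,W(s,Z),\qquad Z=z+\frac1\ka\int_s^{s+T}(a-q(\ka))-\big(\tilde Y_T-H'(\ka)T\big).
\]
The function $T\mapsto\inf_s\int_s^{s+T}a$ is superadditive, hence at most $\underline aT\leq q(\ka)T$. So for each $T$ there is $s=s_T$ with $\int_s^{s+T}(a-q(\ka))\leq1$. Fix $z$ and $M$. By the central limit theorem, $\PP(|Z|\leq M)\to0$ and $\limsup\PP(Z>M)\leq1/2$ as $T\to\infty$. Letting $T\to\infty$ and then $M\to\infty$, we find $\inf_tW(t,z)\leq1/2$ for every $z$. This contradicts \eqref{exact}. \qed

\subsection{Backward paths}

Let $v>0$ be bounded and satisfy $v_t=Lv+r_vv$ with $r_v$ bounded. Let $\PP^0_{t,x}$ be the law of the path $S_\tau=x-Y_{t-\tau}$, $\tau\leq t$. By \eqref{FK}, there is a probability measure $\PP^v_{t,x}$ whose restriction to each time interval $[s,t]$ has density
\begin{equation}\label{doob}
\frac{v(s,S_s)}{v(t,x)}\exp\int_s^tr_v(\tau,S_\tau)d\tau
\end{equation}
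with respect to $\PP^0_{t,x}$. Under this measure $S$ is a Markov process, which we call the \emph{$v$-path}. At time $\tau$ it jumps from $z$ to $z-y$ at rate $J(y)v(\tau,z-y)/v(\tau,z)$.

Paths run toward negative times. The words ``first'', ``eventually'', ``martingale'' and ``tail'' always refer to this direction. By \eqref{FK}, if $w\geq0$ is bounded and $w_t\geq Lw+r_vw$, then $(w/v)(s,S_s)$ is a supermartingale. It is a submartingale if the inequality is reversed.

\begin{lem}\label{lem-cross}
Let $v_1,v_2$ be as above and satisfy \eqref{harnack}. There are $R,\eta_0>0$, depending only on $J,K,\la$, with the following property. Let $S$ be a $v_1$-path from $(t,x)$ and $S'$ an independent $v_2$-path from $(t,y)$, where $x\leq y$, both run for the same finite or infinite time. Then, with probability at least $\eta_0$, either $S<S'$ throughout, or $S-S'\leq R$ at the first time when $S'\leq S$.
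\end{lem}

\begin{proof}
The difference $D=S'-S$ jumps from $d$ to $d-z$ at rate $J(z)\omega(z)$, where $2K^{-1}e^{-\la|z|}\leq\omega(z)\leq2Ke^{\la|z|}$. Let $\chi(d)=1+e^{-\nu d}$ for $d\geq-R$, and $\chi(d)=0$ for $d<-R$. For $d>0$,
\begin{align*}
e^{\nu d}\int_\R J(z)\omega(z)[\chi(d-z)-\chi(d)]dz\geq{}&\frac2K\int_0^RJ(z)e^{-\la z}(e^{\nu z}-1)dz\\
&-2K\int_{-\infty}^0J(z)e^{\la|z|}dz-4K\int_R^\infty J(z)e^{(\la+\nu)z}dz.
\end{align*}
The right-hand side is positive if we choose first $\nu$ and then $R$ large. Hence $\chi(D)$, stopped when $D\leq0$, is a bounded submartingale, and it starts above $1$. Its final value is at most $1+e^{\nu R}$, and it is $0$ outside the event in the statement. So we can take $\eta_0=(1+e^{\nu R})^{-1}$.
\end{proof}

\subsection{Approximating solutions}

Fix $\Lambda\geq\ka_-$. Let $U_s(t,x)$, $t\geq s$, be the solution with $U_s(s,x)=\min\{1,e^{-\Lambda x}\}$. It is positive, continuous and nonincreasing in $x$, with limits $1$ and $0$ at $-\infty$ and $\infty$.

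\begin{lem}\label{lem-harnack}
The solutions $U_s$ satisfy \eqref{harnack} with $K$ and $\la$ independent of $s$.
\end{lem}

\begin{proof}
Choose $l>0$ with $\int_l^\infty J=1/4$. Let $\ep=\min\{e^{-\Lambda l}/2,1/(16B)\}$ and $\Phi(u)=\ep(u+u^2)$. It suffices to prove that
\[
z(t,x):=U_s(t,x+l)-\Phi(U_s(t,x))\geq0,
\]
and this holds at $t=s$. Write $u=U_s(t,x)$ and $V=U_s(t,x-y)$. Then
\[
z_t=Lz+\ep\int_\R J(y)(V-u)^2dy+f(t,\Phi(u)+z)-\Phi'(u)f(t,u).
\]
The last two terms add up to at least
\[
-B|z|+a\Phi-B\Phi^2-\ep(1+2u)au\geq-B|z|-2B\ep u^2.
\]
For $y\geq l$, monotonicity gives $z(t,x-y)\geq u-2\ep V$. If $V\leq u/(4\ep)$, then $z(t,x-y)\geq u/2\geq8B\ep u^2$. Otherwise $\ep(V-u)^2\geq\ep(4B-1)^2u^2\geq8B\ep u^2$. Consequently
\[
J\ast z^++\ep\int_\R J(y)(V-u)^2dy\geq2B\ep u^2,
\]
and so $z_t\geq-J\ast z^--z-B|z|$. Gronwall's inequality yields $z^-=0$.
\end{proof}

The next proposition is the substitute for the zero number principle.

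\begin{prop}\label{prop-steep}
For each $\ka\in(0,\ka_-)$ there is $\eta\in(0,1)$, independent of $s,t,x$, such that
\[
U_s(t,x)\leq\tfrac\eta2m_\ka(t)\quad\Longrightarrow\quad U_s(t,y)\leq\tfrac2\eta e^{-\ka(y-x)}\ \text{ for all }y\in\R.
\]
\end{prop}

\begin{proof}
We may assume $y\geq x$. Let $u=U_s$, and let $v\leq w$ be the translates of $\psi^\ka$ and $\phi^\ka$ by a common shift, chosen so that $w(t,x)=1$. Enlarge $K,\la$ so that $v$ also satisfies \eqref{harnack}. Let $S$ be a $v$-path from $(t,x)$ and $S'$ an independent $u$-path from $(t,y)$, both run down to time $s$.

Where $u<v$ we have $r_u\geq a-Bu\geq a-Bv\geq r_v$, and $r_u\leq a$ everywhere. Hence $\min\{u,v\}$ is a super-solution for the potential $r_v$, and $\min\{u,w\}$ is one for the potential $r_u$. It follows that
\[
M_\tau=\min\Big\{1,\frac uv(\tau,S_\tau)\Big\}+\min\Big\{1,\frac wu(\tau,S'_\tau)\Big\}
\]
is a supermartingale. Stop it at the first time when $S'\leq S$, or else at time $s$. We bound its final value on the event of Lemma \ref{lem-cross}.

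If $0\leq S-S'\leq R$, then $w(S')\geq v(S)$. So the product of the two ratios is at least $u(S)/u(S')\geq K^{-1}e^{-\la R}$, and $M\geq K^{-1}e^{-\la R}$. Suppose instead that $S<S'$ at time $s$. If $S_s\leq0$, then $u(s,S_s)=1$ and the first ratio is at least $1$. If $S_s>0$, the product of the ratios is at least $e^{(\Lambda-\ka)(S'_s-S_s)}\geq1$. In both cases $M\geq1$. Therefore
\[
\frac{u(t,x)}{v(t,x)}+\frac{w(t,y)}{u(t,y)}\geq\eta:=\eta_0K^{-1}e^{-\la R}.
\]
Since $v(t,x)\geq m_\ka(t)$, the first term is at most $\eta/2$. As $w(t,y)=e^{-\ka(y-x)}$, the claim follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm2}}

Proposition \ref{prop-speed}(i) excludes $c<c_*$, and Theorem \ref{thm1} provides every $c>c_*$. It remains to construct $u^*$.

Fix $\ka_1\in(0,\ka_*)$. Let $\de_1\in(0,1)$ be the level $\eta m_{\ka_1}/2$ of Proposition \ref{prop-steep}, which does not depend on $t$. Choose $X_s(t)$ with $U_s(t,X_s(t))=\de_1$. Then $U_s(t,x+X_s(t))\leq Ce^{-\ka_1x}$. Thus $U_s$ falls below the level required in Proposition \ref{prop-steep} for any other $\ka$ at a controlled distance from $X_s(t)$, and we obtain
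\begin{equation}\label{tail}
U_s(t,x+X_s(t))\leq C_\ka(t)e^{-\ka x}\quad\text{for all }\ka\in(0,\ka_-).
\end{equation}
Here $C_\ka(t)$ is independent of $s$, and also of $t$ if $\ka<\ka_*$. For $s\leq\tau\leq t$, comparison with a multiple of $\phi^{\ka_1}$ bounds $X_s(t)-X_s(\tau)$ from above. The inequality $U_s(t,\cdot)\geq e^{-(t-\tau)}U_s(\tau,\cdot)$ and \eqref{tail} bound it from below. Hence
\[
|X_s(t)-X_s(\tau)|\leq C(1+t-\tau).
\]

The functions $U_s(t,x+X_s(0))$ are monotone in $x$ and uniformly Lipschitz in $t$. By Helly's theorem they converge pointwise along some sequence $s_n\to-\infty$. The limit $u^*$ is a global solution by dominated convergence. It is nonincreasing in $x$ and satisfies \eqref{harnack}. Put $X^*(t)=\limsup_n(X_{s_n}(t)-X_{s_n}(0))$, which is finite. Then $u^*(t,x)\geq\de_1$ for $x<X^*(t)$, and \eqref{tail} holds for $u^*$ and $X^*$. This gives (iii) and the first inequality in (ii). The second one follows by comparison with a multiple of $\phi^\ka$.

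By (ii) and Lemma \ref{lem-half}, $u^*$ is a transition front with interface location function $X^*$. Proposition \ref{prop-reg} gives (i). By (ii), the least mean speed is at most $(H(\ka)+\underline a)/\ka$ for every $\ka<\ka_*$, so it equals $c_*$. \qed

\section{Uniqueness of transition fronts}\label{sec4}

In this section we also assume (H3), and $u$ denotes a transition front that is continuous in $x$. We write $\PP_{t,x}$ for $\PP^u_{t,x}$, and
\[
\rho_\xi(t,x)=u(t,x+\xi)/u(t,x).
\]
Since $r$ is nonincreasing in $u$, for any solution $v$ the process $\min\{1,v/u\}$ is a supermartingale along the $u$-path, and $\max\{1,v/u\}$ is a submartingale. This applies in particular to $v/u=\rho_\xi$.

\subsection{A priori estimates}

\begin{lem}\label{lem-apriori}
The front $u$ satisfies \eqref{harnack}.
\end{lem}

\begin{proof}
Fix $t$. Let $D_n$ be the sum of the absolute values of the jumps of $S$ during $[t-n,t-n+1]$, and let $G_n=\{0<D_n\leq N\}$. Let $E_n$ be the event that fewer than $\ep n$ of $G_1,\dots,G_n$ occur.

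\smallskip\noindent\textbf{Step 1.} We find $N$ and $\ep$, independent of $t$, such that for a.e.\ $x$ only finitely many $E_n$ occur, $\PP_{t,x}$-almost surely.

Choose $l$ with $\int_0^{l/2}J\geq1/3$, and let $I$ be any interval of length $l$. By Proposition \ref{prop-speed}(i), there is $C$ such that $u(s,\cdot)\leq1/(12B)$ on $I+y$ whenever $s\leq t-2|y|/c_*-C$. For such $s$, the mass $m(s)=\int_{I+y}u(s,x)dx$ satisfies
\[
m'\geq\big(\tfrac13-1+a-\tfrac1{12}\big)m=\big(a-\tfrac34\big)m.
\]
Since $m\leq l$ at all times, we get, with $\nu=2B/c_*$,
\[
\int_{I+y}u(t-n,x)dx\leq C\exp\Big(\frac{3n}4+\nu|y|-\int_{t-n}^ta\Big)\quad\text{for all }n\geq1,\ y\in\R.
\]
Under $\PP^0$ the $D_k$ are independent and identically distributed. By \eqref{doob} and $r\leq a$, for any $M>0$,
\begin{align*}
\int_Iu(t,x)\PP_{t,x}(E_n)dx&\leq Ce^{3n/4}\,\EE^0\big[e^{\nu(D_1+\dots+D_n)};E_n\big]\\
&\leq Ce^{3n/4+M\ep n}\big(\EE^0e^{\nu D_1-M\mathbf 1_{G_1}}\big)^n.
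\end{align*}
As $N,M\to\infty$, the last expectation tends to $\PP^0(D_1=0)=e^{-1}$. Choose $N$ and $M$ so that it is at most $e^{-9/10}$, and let $\ep=1/(20M)$. The bound becomes $Ce^{-n/10}$, and the Borel-Cantelli lemma applies.

\smallskip\noindent\textbf{Step 2.} Let $|\xi|\leq1$ and $s=t-n+1$. By \eqref{FK} and \eqref{doob}, for every $z$,
\begin{gather*}
u(s,z+\xi)\geq\int_\R p_1(z+\xi-y)u(s-1,y)dy,\\
u(s,z)\PP_{s,z}(G_n)\leq e^B\int_{|y-z|\leq N}p_1(z-y)u(s-1,y)dy.
\end{gather*}
Hence $\rho_\xi(s,z)\geq c_N\PP_{s,z}(G_n)$ for some $c_N>0$. By Step 1 and the law of large numbers for bounded martingale differences, the conditional probabilities of the events $G_n$ given the preceding part of the path have upper limit at least $\ep$. So the limit of the supermartingale $\min\{1,\rho_\xi\}$ is at least $\min\{1,c_N\ep\}$. Thus $\rho_\xi(t,x)\geq\min\{1,c_N\ep\}$ for a.e.\ $x$, and for all $x$ by continuity. Iterating in $\xi$ gives \eqref{harnack}.
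\end{proof}

By Proposition \ref{prop-reg}, $\ln u$ is now uniformly Lipschitz in $x$. Also $|u_t|\leq Cu$, and the total jump rate of the $u$-path lies between two positive constants.

For an event $E$ in the tail $\sigma$-field of the path, let $\pi_E(t,x)=\PP_{t,x}(E)$. Then $\pi_E(s,S_s)$ is a martingale that converges to $\mathbf 1_E$. By \eqref{doob} and \eqref{harnack}, the law of $S_{t-1}$ under $\PP_{t,x}$ dominates a positive multiple of Lebesgue measure on any interval $[x-l,x+l]$, uniformly in $(t,x)$. Hence for each $l$ there is $c_l\in(0,1)$ such that
\begin{equation}\label{near}
1-\pi_E(t,x)+\pi_E(t,y)\geq c_l\quad\text{whenever }|x-y|\leq l.
\end{equation}
If $\pi_E$ vanishes at one point, then it vanishes for a.e.\ $x$ at every earlier time. It then vanishes everywhere, because the path keeps jumping and its jumps have densities. So all the measures $\PP_{t,x}$ have the same null tail events, and we may say ``almost surely'' without naming the starting point.

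The next lemma is an argument of Choquet-Deny type.

\begin{lem}\label{lem-mom}
There is a tail random variable $\kk\in(0,\ka_-]$ such that, almost surely as $s\to-\infty$,
\begin{gather}
\rho_\xi(s,S_s)\to e^{-\kk\xi}\quad\text{for all }\xi\in\R,\label{mom1}\\
S_s=H'(\kk)s+o(|s|),\qquad\ln u(s,S_s)\geq\int_s^0(q(\kk)-a)+o(|s|).\label{mom2}
\end{gather}
Moreover, $\int_{-\infty}^tu(s,S_s)ds<\infty$ almost surely, $u$ is nonincreasing in $x$, and
\begin{equation}\label{mom3}
\rho_\xi(t,x)\geq\EE_{t,x}e^{-\kk\xi}\quad\text{for }\xi\geq0.
\end{equation}
\end{lem}

\begin{proof}
For each $\xi$, the process $1+\rho_\xi=\min\{1,\rho_\xi\}+\max\{1,\rho_\xi\}$ is the sum of a bounded supermartingale and a bounded submartingale, so it converges. By the Lipschitz bound, $\rho_\xi(s,S_s)$ converges almost surely, locally uniformly in $\xi$, to a positive continuous function $\rho(\xi)$.

A jump from $z$ to $z-y$ changes $\rho_\xi$ into $\rho_{\xi-y}/\rho_{-y}$. Almost surely, infinitely many jumps fall in each rational interval on which $J>0$. Hence $\rho(\xi-y)=\rho(\xi)\rho(-y)$ for all $\xi$ whenever $J(y)>0$. The numbers $y$ with this property form a group containing an interval, which must be $\R$. So $\rho(\xi)=e^{-\kk\xi}$ for some real $\kk$, and
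\[
\min\{1,\rho_\xi(t,x)\}\geq\EE_{t,x}\min\{1,e^{-\kk\xi}\}.
\]
Letting $\xi\to\infty$ shows that $\kk>0$ almost surely. The same inequality then gives monotonicity for $\xi<0$, and \eqref{mom3} for $\xi\geq0$.

In the backward direction of time, the drifts of $S_s$ and of $\ln u(s,S_s)$ are
\[
-\int_\R J(y)y\rho_{-y}dy\quad\text{and}\quad\int_\R J(y)\big(\rho_{-y}\ln\rho_{-y}-\rho_{-y}+1\big)dy-r.
\]
By \eqref{harnack} and \eqref{mom1}, the two integrals converge to $H'(\kk)$ and $q(\kk)$. The martingale parts have bounded variance per unit time, so they are $o(|s|)$. This proves \eqref{mom2}. Since $u\leq1$, it follows that $q(\kk)\leq a_-$, that is, $\kk\leq\ka_-$.

Finally, for $\xi>0$ set
\begin{equation}\label{F}
W_s=r(s,u(s,S_s+\xi))-r(s,u(s,S_s))\geq0,\qquad F_s=\int_s^tW_\tau d\tau.
\end{equation}
By \eqref{FK}, $\rho_\xi(s,S_s)e^{F_s}$ is a positive martingale. It therefore converges, and $F_{-\infty}<\infty$. By (H3), $W_s\geq\beta u(s,S_s)(1-\rho_\xi(s,S_s))$, and the last factor has a positive limit. Hence $u(s,S_s)$ is integrable.
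\end{proof}

\subsection{A zero-one law}

\begin{prop}\label{prop-01}
If $\kk$ is almost surely constant, then every tail event of the $u$-path has probability $0$ or $1$.
\end{prop}

\begin{proof}
Suppose not. For two paths, write $S\prec S'$ if $S'_s-S_s\to+\infty$ as $s\to-\infty$. This relation is transitive. Below, $S,S',S''$ are independent $u$-paths started at the same time.

\smallskip\noindent\textbf{Step 1.} Let $E$ be a tail event. We claim that almost surely on $\{S\in E,\ S'\notin E\}$, either $S\prec S'$ or $S'\prec S$.

On this event $\pi_E(s,S_s)\to1$ and $\pi_E(s,S'_s)\to0$, so $|S_s-S'_s|\to\infty$ by \eqref{near}. Apply Lemma \ref{lem-cross} at the successive times when the two paths exchange their order. By the conditional Borel-Cantelli lemma, if there are infinitely many exchanges, then $|S-S'|\leq R$ at infinitely many of them. Hence the order is eventually fixed, which proves the claim.

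\smallskip\noindent\textbf{Step 2.} We construct a tail event that selects the upper paths. Start all paths at $(0,0)$. Since some tail event is nontrivial, Step 1 gives $\theta:=\PP(S\prec S')>0$. For a path $\gamma$ let $\Theta(\gamma)=\PP(S\prec\gamma)$. If $\Theta(S)$ were almost surely constant, it would equal $\theta$, and then
\[
\theta^2=\PP(S\prec S',\,S''\prec S')\geq\PP(S''\prec S\prec S')+\PP(S\prec S''\prec S')=2\theta^2,
\]
which is impossible. So for some $\theta_1$ the tail event $E=\{\Theta>\theta_1\}$ is nontrivial. It is invariant under space translation of the path. As $\Theta$ is nondecreasing for $\prec$, Step 1 shows that for any starting points
\begin{equation}\label{order}
S'\prec S\quad\text{almost surely on }\{S\in E,\ S'\notin E\}.
\end{equation}

Write $\pi=\pi_E$, and start $S$ and $S'$ at $(t,x)$ and $(t,y)$ with $x\leq y$. Stop the martingale $1-\pi(s,S_s)+\pi(s,S'_s)$ at the first time when $S'\leq S$. If this time never comes, the limit is at least $1$ by \eqref{order}. If it comes and $S-S'\leq R$, the value is at least $c_R$ by \eqref{near}. So Lemma \ref{lem-cross} gives
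\begin{equation}\label{almostmono}
1-\pi(t,x)+\pi(t,y)\geq\eta:=\eta_0c_R\quad\text{for all }x\leq y.
\end{equation}

\smallskip\noindent\textbf{Step 3.} By Lemma \ref{lem-mom}, we can fix a path $\gamma\notin E$ such that $\pi(s,\gamma_s)\to0$ and $u(s,\gamma_s)$ is integrable at $-\infty$. Put $g=\pi-1+\eta/2$. By \eqref{almostmono}, there is $t_1$ such that $g(s,x)\leq0$ for $s\leq t_1$ and $x\leq\gamma_s$. Since $u$ is nonincreasing in $x$,
\begin{equation}\label{small}
u(s,x)g^+(s,x)\leq u(s,\gamma_s)\quad\text{for }s\leq t_1,\ x\in\R.
\end{equation}

Let $t\leq t_1$, $x=\gamma_t$ and $\xi>0$, and let $Q$ be the law of $S-\xi$ under $\PP_{t,x+\xi}$. By \eqref{doob}, on the time interval $[s,t]$ the density of $Q$ with respect to $\PP_{t,x}$ is
\[
\rho_\xi(s,S_s)e^{F_s}/\rho_\xi(t,x),
\]
with $F_s$ as in \eqref{F}. We have $W_s\leq Bu(s,S_s)\leq Cu(s,S_s+\xi)$. So Lemma \ref{lem-mom}, applied to $\PP_{t,x+\xi}$, shows that $F:=F_{-\infty}$ is finite $Q$-almost surely. The densities therefore stay bounded $Q$-almost surely, and $Q$ is absolutely continuous with respect to $\PP_{t,x}$ on the whole path space. Because $\kk$ is constant, \eqref{mom1} shows that its density is $e^F/\EE e^F$, where $\EE=\EE_{t,x}$.

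Let $g_\infty=\mathbf 1_E-1+\eta/2$, which is the limit of the martingale $g(s,S_s)$. We use the translation invariance of $E$, the identity $e^F=1+\int_{-\infty}^tW_se^{F_s}ds$, and then \eqref{small}:
\begin{align*}
g(t,x+\xi)\,\EE e^F=\EE\big[e^Fg_\infty\big]&=g(t,x)+\int_{-\infty}^t\EE\big[W_se^{F_s}g(s,S_s)\big]ds\\
&\leq B\,\EE e^F\int_{-\infty}^tu(s,\gamma_s)ds.
\end{align*}
As $\xi>0$ is arbitrary, $\sup_yg(t,y)\leq B\int_{-\infty}^tu(s,\gamma_s)ds$, and this tends to $0$ as $t\to-\infty$. But $g(t,S_t)\to\eta/2$ on the event $E$, which has positive probability. This is a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm3}}\label{ss-proof3}

Part (i) follows from Lemma \ref{lem-apriori}, Proposition \ref{prop-reg} and Lemma \ref{lem-mom}, since \eqref{mom3} gives $\rho_\xi\geq e^{-\ka_-\xi}$ for $\xi\geq0$.

Let $\mathcal C$ be the class of continuous fronts that satisfy the hypothesis of (ii) for a fixed $\ka$, or else the class of those that satisfy the hypothesis of (iii). In the second case put $\ka=\ka_-$. The class contains $u^\ka$ or $u^*$, respectively. We must show that any two of its members are translates of each other.

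\smallskip\noindent\textbf{Step 1.} For every $u\in\mathcal C$ we have $\kk=\ka$ almost surely. In case (iii), this follows from \eqref{mom3} and $\kk\leq\ka_-$. In case (ii), Proposition \ref{prop-speed}(ii) gives, for each $\ka'\in(0,\ka)$,
\[
\ln u(s,S_s)\leq-\ka'\big(S_s-c^\ka(s)\big)+o(|s|).
\]
Combine this with \eqref{mom2}, divide by $|s|$, and let $s\to-\infty$ and then $\ka'\to\ka$. The result is $q(\kk)\leq\ka H'(\kk)-H(\ka)$, that is,
\[
H(\ka)\leq H(\kk)+(\ka-\kk)H'(\kk).
\]
Since $H$ is strictly convex, $\kk=\ka$.

\smallskip\noindent\textbf{Step 2.} Let $u,v\in\mathcal C$, translated so that $u(0,0)=v(0,0)$. We superpose them as in \cite{HN}. The function $\max\{u,v\}$ is a sub-solution, and $\min\{1,u+v\}$ is a super-solution by (H3). Hence the solutions equal to $\max\{u,v\}$ at time $s$ increase, as $s\to-\infty$, to a global solution $w$ with
\[
\max\{u,v\}\leq w\leq u+v.
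\]
It is a transition front, whose interface location function is the maximum of those of $u$ and $v$. It satisfies \eqref{harnack}, so it is continuous, and it belongs to $\mathcal C$.

By Step 1 and Proposition \ref{prop-01}, the $w$-path $S$ has a trivial tail. So the supermartingale $\min\{1,u(s,S_s+\xi)/w(s,S_s)\}$ converges to a constant $\sigma_u(\xi)$, and
\begin{equation}\label{sigma}
u(t,x+\xi)\geq\sigma_u(\xi)w(t,x)\quad\text{on }\R^2.
\end{equation}
Define $\sigma_v$ in the same way. Then $\sigma_u(0)+\sigma_v(0)\geq1$. If $\sigma_u(0)=0$, then $\sigma_v(0)=1$, so $v\geq w\geq u$. Since $u(0,0)=v(0,0)$, this forces $u=v$. The same holds if $\sigma_v(0)=0$. It is therefore enough to prove that $u$ is a translate of $w$ when $\sigma_u(0)>0$, the argument for $v$ being identical.

\smallskip\noindent\textbf{Step 3.} Suppose $\sigma_u(0)>0$. From $\sigma_u(0)w\leq u\leq w$ and \eqref{mom1} for $w$, we get
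\[
\min\{1,\sigma_u(0)e^{-\ka\xi}\}\leq\sigma_u(\xi)\leq e^{-\ka\xi}.
\]
The function $\sigma_u$ is continuous because $\ln u$ is uniformly Lipschitz in $x$. So there is a largest $\xi_0$ with $\sigma_u(\xi_0)=1$. By \eqref{sigma}, $\tilde u:=u(\cdot,\cdot+\xi_0)\geq w$. For every $\ep>0$ we have $\sigma_u(\xi_0+\ep)<1$, so the Lipschitz bound gives $\limsup(\tilde u/w)(s,S_s)\leq e^{C\ep}$. Hence $(\tilde u/w)(s,S_s)\to1$. This process is a submartingale, and it is bounded by \eqref{harnack} and $u\leq w$. Therefore $\tilde u\leq w$, and so $\tilde u=w$. \qed

\begin{proof}[Proof of Corollary \ref{cor}]
Here $\ka_-=\ka_*$, and $c^\ka$ has mean speed $(H(\ka)+\underline a)/\ka$. Proposition \ref{prop-speed}(i) excludes $c<c_*$. For $c>c_*$, choose $\ka<\ka_*$ such that $c^\ka$ has mean speed $c$, and apply Theorems \ref{thm1} and \ref{thm3}(ii).

The front $u^*$ has mean speed $c_*$ by Theorem \ref{thm2}. Conversely, a continuous front with mean speed $c_*$ is monotone by Theorem \ref{thm3}(i). It thus satisfies the hypotheses of Proposition \ref{prop-speed}(ii) for every $\ka<\ka_*$. So it satisfies the hypothesis of Theorem \ref{thm3}(iii), and it is a translate of $u^*$.
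\end{proof}

\end{document}
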